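\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{algorithm}{Algorithm}
\newtheorem{example}{Example}

\begin{document}
\title{Optimal Unimodular Complete Complementary Codes of Size Eight for All Sufficiently Large Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Han, Suehiro, and Hashimoto constructed optimal complete complementary codes (CCCs) of family size $N$ whose lengths have no prime factor larger than $N$. Later constructions reach more lengths, but those that reach every length with entries of constant modulus need a size that grows with the length. In this paper, we show that a constant size suffices. For every sufficiently large $L$, we construct a complementary set of four unimodular sequences of length $L$ and, from it, an optimal unimodular CCC of family size eight. Consequently, a single family size serves all positive lengths. We also show that no odd family size can serve an even length. The construction starts from a nonlinear chirp and removes its correlation sidelobes exactly by a fixed-point argument. The resulting phases are not confined to a finite alphabet.
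\end{abstract}

\section{Introduction}
A complete complementary code (CCC) is a family of sequence sets whose auto-correlation sums vanish at all nonzero shifts and whose cross-correlation sums vanish at all shifts. In a code-division multiple access system based on a CCC, each user sends $N$ sequences through $N$ subchannels, and the users do not interfere. At most $N$ users can be served, and a CCC with $N$ sets is called optimal. For power efficiency, the entries should have constant modulus. It is therefore natural to ask how many subchannels are needed for a prescribed sequence length $L$.

The subject began with the complementary pairs of Golay \cite{Golay61}, the complementary sets (CSs) of Tseng and Liu \cite{Tseng72}, and the CCCs of Suehiro and Hatori \cite{Suehiro88}. Han, Suehiro, and Hashimoto \cite{Han} gave a general framework based on unitary-like matrices and $N$-shift cross-orthogonal sequence families ($N$-CO-SFs). Their Theorems 5--7 yield optimal CCCs containing any length of the form $N\prod_j l^{(j)}$ with $l^{(j)}\le N$, together with enlargements of these codes. In that framework, a prime length $L$ requires family size at least $L$. Further CCCs have been obtained from paraunitary matrices \cite{Das18,Wang20} and from Boolean and $q$-ary functions \cite{Kumar21,Sarkar24,Prakash26}. For a fixed family size, these constructions give a sparse set of lengths.

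Even for a single CS, which is one row of a CCC, we know of no earlier result that reaches all large lengths with bounded size. Sets of size four exist when the length is a sum of two lengths of complementary pairs \cite{Craigen02,WangG19}. Du and Jiang \cite{Du24} extended this and obtained four-phase CSs of every length $L$, with size $2^{3+\lceil\log_2 r\rceil}$, where $r$ is the number of nonzero digits of $L$ in base $10^{13}$. This bound is $O(\log L)$. In the related problem of Hadamard matrices of order $2^tv$, the survey \cite{Djokovic26} reports a construction of Kolpakov from binary CSs, with a claimed bound $t\le 2^{O(3^{\log^*v})}$. That bound grows very slowly, but it is also unbounded. In another direction, Kahane \cite{Kahane80} showed that a single unimodular sequence of any large length can have a nearly flat spectrum, and a recent preprint \cite{OpenAI26} gives the same conclusion for binary sequences. These flatness results are approximate, whereas a CS must satisfy $L-1$ equations exactly.

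In this paper, we prove that \emph{for every sufficiently large $L$ there are a unimodular CS of size four and an optimal unimodular CCC of family size eight, both of length $L$}. No arithmetic condition is placed on $L$. It follows that one absolute family size works for every $L\ge1$. Unlike the finite-alphabet constructions above, ours uses arbitrary phases.

Several ingredients are classical. Shaping a spectrum through the sweep rate of a chirp is standard in radar \cite{Fowle64}, and chirps also underlie \cite{Kahane80}. We cancel odd shifts by a variant of Golay's skew-symmetry \cite{Golay72}, and we combine four components by a Hadamard matrix, as is done with T-sequences \cite{Turyn74}. The passage from four sequences to a CCC uses an orthogonal design without zero entries \cite{DasRajan09}. The new part is the exact cancellation of the even shifts.

The paper is organized as follows. Section II gives the definitions. Section III constructs the CSs of size four. Section IV gives a necessary condition on CCCs, the main theorem, and its extensions. Section V discusses family size, alphabet size, and sequence length, and Section VI concludes. The longer proofs are in the appendices.

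\subsection{Notations}
We write $i=\sqrt{-1}$. The complex conjugate of $x$ is $\bar x$, and the Hermitian transpose of ${\bf A}$ is ${\bf A}^H$. The identity and discrete Fourier transform (DFT) matrices of order $N$ are ${\bf I}_N$ and ${\bf F}_N$; the entries of ${\bf F}_N$ have modulus one. A sequence of length $L$ is a function on $\mathbb Z$ that vanishes outside $\{0,\dots,L-1\}$. The maximum norm is $\|\cdot\|_\infty$.

Both $X\lesssim Y$ and $X=O(Y)$ mean $|X|\le CY$, and $X\asymp Y$ means $X\lesssim Y\lesssim X$. The constant $C$ is absolute, except that in a bound on an $r$th derivative it may depend on $r$.

\section{Definitions}
The aperiodic correlation of two sequences is
\[
R_{s,s'}(\tau)=\sum_k s(k+\tau)\overline{s'(k)},
\]
and $R_s=R_{s,s}$. Since $R_s(-\tau)=\overline{R_s(\tau)}$, it suffices to consider positive shifts of auto-correlations. A sequence of length $L$ is \emph{unimodular} if its $L$ entries have modulus one. Sequences $s_1,\dots,s_K$ of length $L$ form a \emph{$(K,L)$-CS} if $\sum_r R_{s_r}(\tau)=0$ for all $\tau\ne0$.

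We use the parameters of \cite{Han}. An \emph{$(M,N,\mathbb L)$-CCC} is an $M\times N$ array $[c^m_l]$ of nonzero sequences in which row $m$ is an $(N,L^{(m)})$-CS and
\[
\sum_{l=0}^{N-1}R_{c^m_l,c^{m'}_l}(\tau)=0\qquad\text{for all }\tau\text{ and all }m\ne m'.
\]
Here $\mathbb L$ is the set of the lengths $L^{(m)}$. The family size satisfies $M\le N$ \cite[Theorem 4]{Han}, and the code is \emph{optimal} if $M=N$. A CS or CCC is unimodular if all its sequences are. Without such a condition on the entries, any code could be lengthened by appending zeros.

An optimal \emph{$N$-CO-SF} consists of $N$ sequences, with lengths divisible by $N$, whose auto- and cross-correlations vanish at all multiples of $N$, apart from the auto-correlations at shift zero.

To a sequence $s$ we attach the polynomial $\hat s(z)=\sum_k s(k)z^k$. On the unit circle, $\hat s(z)\overline{\hat s'(z)}=\sum_\tau R_{s,s'}(\tau)z^\tau$. Hence an array is a CCC if and only if its polynomial matrix ${\bf C}(z)$ makes ${\bf C}(z){\bf C}(z)^H$ a constant diagonal matrix on $|z|=1$. This is the paraunitary description used in \cite{Das18,Wang20}.

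\section{Complementary sets of size four}
In this section, we first reduce the problem to the even shifts of two sequences. We then generate an approximate solution and correct it to an exact one.

\subsection{Reduction to even shifts}
Fix $\kappa$ with $|\kappa|=1$. For a sequence $x$ of length $L$, let
\[
\tilde x(k)=\kappa(-1)^k\,\overline{x(L-1-k)}.
\]
We call a pair $(a,b)$ of sequences of length $L$ a \emph{seed} if it has the following two properties for some $\kappa$.
\begin{itemize}
\item[(S1)] $R_a(\tau)+R_b(\tau)=0$ for every even $\tau>0$.
\item[(S2)] The four sequences
\begin{equation}
s_{\epsilon,\epsilon'}=a+\epsilon b+\epsilon'\tilde b+\epsilon\epsilon'\tilde a,\qquad \epsilon,\epsilon'\in\{1,-1\},
\label{quad}
\end{equation}
are unimodular.
\end{itemize}

\begin{example}
Let $L=5$, $\kappa=i$, $a=(1,0,0,0,0)$, and $b=(0,1,1/\sqrt2,0,0)$. This is a seed, and
\[
s_{\epsilon,\epsilon'}=\bigl(1,\ \epsilon,\ (\epsilon+i\epsilon')/\sqrt2,\ -i\epsilon',\ i\epsilon\epsilon'\bigr).
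\]
The four components are active one after another. In the middle, two of them overlap in phase quadrature.
\end{example}

\begin{theorem}\label{thm:seed}
If $(a,b)$ is a seed, the sequences (\ref{quad}) form a unimodular $(4,L)$-CS.
\end{theorem}
\begin{IEEEproof}
The cross terms cancel in the sum over $\epsilon,\epsilon'$, and $R_{\tilde x}(\tau)=(-1)^\tau R_x(\tau)$. Hence
\[
\sum_{\epsilon,\epsilon'}R_{s_{\epsilon,\epsilon'}}(\tau)=4\bigl(1+(-1)^\tau\bigr)\bigl(R_a(\tau)+R_b(\tau)\bigr),
\]
which vanishes for $\tau\ne0$.
\end{IEEEproof}

\subsection{Generation of an approximate seed}
In our seed, $b$ is a smoothly tapered chirp that fills the first half of the positions. The sequence $a$ is a short pulse that supplies the abrupt start which $b$ lacks. Let $L$ be large, and put
\[
n=\frac{L-1}{2},\quad H=\lceil L^{1/1000}\rceil,\quad P=H^2,\quad Q=H^8,\quad D=H^{20},\quad \rho=e^{-H^{-7}}.
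\]
The number $n$ need not be an integer. Fix a smooth nondecreasing function $\xi$ with $\xi(x)=0$ for $x\le-1$ and $\xi(x)+\xi(-x)=1$ for all $x$.

We first define the amplitudes. Let
\[
g(t)=t\,\xi(2t/P-7)^2,\qquad \psi(t)=\frac\pi2\,\xi\Bigl(\frac{t-n}{P}\Bigr).
\]
Thus $g(t)=0$ for $t\le3P$, and $g(t)=t$ for $t\ge4P$. Set
\begin{equation}
a(k)=\rho^{g(k)}\quad(0\le k<Q),\qquad a(k)=0\quad\text{otherwise}.
\label{defa}
\end{equation}

Next, we define the instantaneous frequency. With $\mu=\pi H/(2n)$, let
\begin{equation}
\omega(t)=\frac\pi2+\frac1H\log\frac{\sinh\mu t}{\sinh\mu(n-t)},\qquad 0<t<n.
\label{defomega}
\end{equation}
This function increases from $-\infty$ to $\infty$ and satisfies $\omega(n-t)=\pi-\omega(t)$. It is chosen because it spends equal time at all frequencies modulo $\pi$; see (\ref{equi}). To hold the frequency constant near the ends, let
\[
\sigma(t)=Q+(t-Q)\,\xi(2t/Q-3)\quad(t\le n/2),\qquad \sigma(t)=n-\sigma(n-t)\quad(t\ge n/2).
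\]
Then $\sigma$ is smooth and nondecreasing. It equals $Q$ for $t\le Q$, equals $t$ on $[2Q,n-2Q]$, and equals $n-Q$ for $t\ge n-Q$. Put
\[
\eta=-\omega(Q),\qquad k_0=\lfloor\omega^{-1}(\pi-\eta)\rfloor,\qquad \chi(x)=\xi(Hx)-\xi(H(x-\pi)).
\]
Note that $\sum_{j\in\mathbb Z}\chi(x+\pi j)=1$.

The chirp is tuned by a real trigonometric polynomial $E(x)=\sum_{\tau\ \rm even}c_\tau e^{i\tau x}$, with norm $\|E\|=\sum_\tau|c_\tau|$. We call $E$ \emph{admissible} if its degree is at most $D$ and $\|E\|\le L^{1/5}$. Let $f_E(t)=\omega'(t)\chi(\omega(t))E(\omega(t))$ for $0<t<n$, and $f_E(t)=0$ otherwise. Define
\begin{align}
\phi_E(t)&=\int_0^t\bigl[\omega(\sigma(s))+\eta+f_E(s)\bigr]ds,\label{defphi}\\
b_E(k)&=i\sqrt{1-a(k)^2}\,\cos\psi(k)\,e^{i\phi_E(k)},\qquad 0\le k<L.\label{defb}
\end{align}
The sequence $b_E$ vanishes outside $3P<k<n+P$, and it has modulus one for $Q\le k\le n-P$.

The next algorithm steers the small even shifts toward prescribed values. Let $\mathbb V$ be the set of complex vectors $v=(v_\tau)$, indexed by the even $\tau$ with $0<\tau<4Q$, such that $\|v\|_\infty\le1$. We put $v_\tau=0$ for $\tau\ge4Q$.

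\begin{algorithm}
The input is $v\in\mathbb V$.
\begin{enumerate}
\item {\it Initialization}: Let $E_0$ be the constant $\bigl(\pi-\eta-\omega(k_0)\bigr)/\omega'(k_0)$.
\item {\it Correction}: For $j=0,\dots,7$, compute
\begin{align*}
e_j(\tau)&=R_a(\tau)+R_{b_{E_j}}(\tau)-v_\tau,\\
Z_j(x)&=2\,{\rm Re}\sum_{\substack{0<\tau<H^{9+j}\\ \tau\ \rm even}}\frac{i\,e_j(\tau)}{\pi\tau}\,e^{-i\tau(x+\eta)},\\
E_{j+1}(x)&=E_j(x)+Z_j(x)-Z_j(\omega(k_0)).
\end{align*}
\item {\it Output}: Return $E=E_8$.
\end{enumerate}
\end{algorithm}

Appendix A contains the proof of the next theorem.
\begin{theorem}\label{thm:approx}
For all sufficiently large $L$ and all $v\in\mathbb V$, the output $E$ of Algorithm 1 is admissible, depends continuously on $v$, and satisfies $\phi_E'(k_0)=\pi$. Moreover,
\[
|R_a(\tau)+R_{b_E}(\tau)-v_\tau|\le L^{-5}\qquad\text{for every even }\tau>0.
\]
\end{theorem}

\subsection{Correction to an exact seed}
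Let $k_1$ be the largest odd integer not exceeding $n-P$, and let $\mathbb I=\{4Q,4Q+1,\dots,k_1\}$. For $\alpha\in\mathbb R^{\mathbb I}$, we rotate part of $b_E$ into $a$ by setting
\begin{equation}
a^\alpha(k)=i\,b_E(k)\sin\alpha_k,\qquad b^\alpha(k)=b_E(k)\cos\alpha_k,\qquad k\in\mathbb I.
\label{rotate}
\end{equation}
Outside $\mathbb I$, we keep $a^\alpha=a$ and $b^\alpha=b_E$.

The rotated entries correlate with the initial pulse. The two real angles $\alpha_\tau$ and $\alpha_{\tau+1}$ thereby control the complex correlation at the even shift $\tau$. The shifts below $4Q$ are controlled by $v$. Appendix B shows that both groups of equations can be solved together.

\begin{theorem}\label{thm:quad}
There is an absolute constant $L_0$ such that, for every $L\ge L_0$, some $v\in\mathbb V$ and $\alpha\in\mathbb R^{\mathbb I}$ make $(a^\alpha,b^\alpha)$ a seed. In particular, a unimodular $(4,L)$-CS exists for every $L\ge L_0$.
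\end{theorem}

\section{Complete complementary codes}
In this section, we give a restriction on the family size and then construct the codes.

\subsection{A necessary condition and a generation method}
The following restriction comes from the standard fact that a paraunitary polynomial matrix has a monomial determinant \cite{Vaidyanathan}.

\begin{theorem}\label{thm:parity}
In a unimodular $(N,N,\mathbb L)$-CCC, the sum $\sum_{m=0}^{N-1}(L^{(m)}-1)$ is even. In particular, there is no unimodular $(N,N,\{L\})$-CCC with $N$ odd and $L$ even.
\end{theorem}
\begin{IEEEproof}
Divide row $m$ of the polynomial matrix by $\sqrt{NL^{(m)}}$. The resulting matrix ${\bf U}(z)$ is unitary on $|z|=1$. Its determinant is a polynomial of constant modulus on the circle, so it equals $cz^d$ for an integer $d$. Logarithmic differentiation gives $d={\rm tr}\bigl(z{\bf U}'(z){\bf U}(z)^H\bigr)$ on the circle. Averaging over the circle, we obtain
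\[
d=\sum_{m=0}^{N-1}\frac{N}{NL^{(m)}}\sum_{k=0}^{L^{(m)}-1}k=\frac12\sum_{m=0}^{N-1}(L^{(m)}-1).
\]
\end{IEEEproof}

We now state the main theorem.
\begin{theorem}\label{thm:main}
For every $L\ge L_0$, there is a unimodular $(8,8,\{L\})$-CCC.
\end{theorem}
\begin{IEEEproof}
We recall an orthogonal design of order eight without zero entries; see \cite{DasRajan09}. For complex variables $x_1,\dots,x_4$, let
\[
{\bf G}_1=[x_1],\qquad
{\bf G}_{j+1}=\begin{bmatrix}{\bf G}_j&x_{j+1}{\bf I}\\-\bar x_{j+1}{\bf I}&{\bf G}_j^H\end{bmatrix}.
\]
By induction, ${\bf G}_j{\bf G}_j^H={\bf G}_j^H{\bf G}_j=\sum_{r\le j}|x_r|^2\,{\bf I}$.

Index the rows and columns of ${\bf G}_4$ by binary words of length three. An entry is $\pm x_r$ or $\pm\bar x_r$ if its two indices are at Hamming distance at most one, and it is zero otherwise. Thus, of two columns with complementary indices, exactly one is nonzero in each row. Replace each of the four such pairs of columns by their sum and difference. Every entry of the new matrix ${\bf G}$ is $\pm x_r$ or $\pm\bar x_r$, and ${\bf G}{\bf G}^H=2\sum_r|x_r|^2\,{\bf I}_8$.

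Let $s_1,\dots,s_4$ be the CS of Theorem \ref{thm:quad}. In ${\bf G}$, replace $x_r$ by the sequence $s_r$, and replace $\bar x_r$ by the sequence $k\mapsto\overline{s_r(L-1-k)}$. At $z=e^{i\theta}$, the polynomial matrix ${\bf C}(z)$ of this array is $e^{in\theta}$ times the value of ${\bf G}$ at $x_r=e^{-in\theta}\hat s_r(z)$. Hence ${\bf C}(z){\bf C}(z)^H=8L\,{\bf I}_8$.
\end{IEEEproof}

\subsection{Enlargement and elongation}
The operations of \cite{Han}, applied to the new codes, give the following consequences. We include short proofs in matrix form.

\begin{theorem}\label{thm:more}
The following unimodular codes exist.
\begin{enumerate}
\item For any $L_1,\dots,L_r\ge L_0$, not necessarily distinct, an optimal CCC of family size $8r$ with eight rows of length $L_j$ for each $j$. In particular, an $(N,N,\{L\})$-CCC whenever $8\mid N$ and $L\ge L_0$.
\item An $(N_0,N_0,\{L\})$-CCC for every $L\ge1$, where $N_0$ is an absolute constant.
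\item For every $N\ge8$ and $L\ge L_0$, an $(N,N,\mathbb L)$-CCC with $8NL\in\mathbb L$.
\item For every $L\ge L_0$, an optimal $8$-CO-SF of length $8L$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Let ${\bf C}_L(z)$ be the matrix of Theorem \ref{thm:main}, and let
\[
{\bf D}_N(z)={\rm diag}(1,z,\dots,z^{N-1}),\qquad {\bf U}_N(z)={\bf F}_N{\bf D}_N(z){\bf F}_N.
\]
The matrix ${\bf U}_N(z)$ is a unimodular $(N,N,\{N\})$-CCC, as in \cite[Corollary 1]{Han}.

For 1), take ${\rm diag}({\bf C}_{L_1},\dots,{\bf C}_{L_r})({\bf F}_r\otimes{\bf I}_8)$.

For 2), let $N_0=8\cdot L_0!$. Use 1) if $L\ge L_0$, and use ${\bf F}_{N_0/L}\otimes{\bf U}_L(z)$ otherwise.

For 3), take ${\rm diag}\bigl({\bf C}_L(z^{8N}){\bf D}_8(z^N),{\bf I}_{N-8}\bigr){\bf U}_N(z)$. In each entry of its first eight rows, every exponent from $0$ to $8NL-1$ occurs exactly once.

For 4), interleave the eight sequences in each row of ${\bf C}_L$. The correlations of the interleaved sequences at shift $8\tau$ are the correlation sums of the rows at shift $\tau$.
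\end{IEEEproof}

\section{Family size, alphabet size, and sequence length}
We now compare the codes with earlier ones and state what remains unproved.

\subsection{Family size}
Let $N_*$ be the least $N$ for which unimodular $(N,N,\{L\})$-CCCs exist for all sufficiently large $L$. Theorems \ref{thm:parity} and \ref{thm:main} give
\[
N_*\in\{2,4,6,8\}.
\]
We do not determine $N_*$. The equality $N_*=2$ would mean that unimodular Golay pairs exist for all large lengths. Our construction keeps the two ends and the two halves of the sequences in four separate components, and it does not reach that case.

\subsection{Alphabet size}
Our entries have modulus exactly one, but we do not claim that they are roots of unity. Thus the results do not replace finite-alphabet constructions such as \cite{Du24}. A binary analogue would have a strong consequence. Replacing each sequence of a binary $(N,N,\{L\})$-CCC by its circulant matrix gives a Hadamard matrix of order $NL$. A binary version of Theorem \ref{thm:main} would therefore settle the bounded-exponent problem for Hadamard matrices, which is listed as open in \cite[Problem 13]{Egan26}.

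\subsection{Sequence length}
At family size eight, the lengths obtained in \cite{Han} have no prime factor above seven, and there are only $O((\log X)^4)$ such numbers up to $X$. Theorem \ref{thm:main} gives all lengths with finitely many possible exceptions. Part 4) of Theorem \ref{thm:more} does the same for the lengths that an $8$-CO-SF can have. Part 3) removes the bound on the prime factors for every $N\ge8$.

We have not computed $L_0$, and the value that our estimates would give is far beyond practical lengths. Whether Theorem \ref{thm:main} holds for every $L\ge1$ remains open. For the whole range of lengths, we prove only the unspecified constant $N_0$.

\section{Conclusion}
We have shown that the number of subchannels of an optimal unimodular CCC need not grow with the sequence length. For every sufficiently large length, four sequences suffice for a CS and family size eight suffices for a CCC, while no odd family size works for all large lengths. The remaining questions concern the sizes two, four, and six, the short lengths, and finite alphabets.

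\appendices
\section{Proof of Theorem \ref{thm:approx}}
Throughout the appendices, $L$ is sufficiently large. We use $D\asymp L^{1/50}$ and the fact that $e^{-H}$ is smaller than any fixed negative power of $L$.

\subsection{Estimates for the chirp}
Differentiating (\ref{defomega}) gives $\omega'(t)=\frac{\pi}{2n}\bigl(\coth\mu t+\coth\mu(n-t)\bigr)$. We have $\coth x\asymp1+1/x$ for $x>0$, and $|\coth z|\le\coth({\rm Re}\,z)$ for ${\rm Re}\,z>0$. With Cauchy's estimates, these facts give
\begin{equation}
\omega'(t)\asymp\frac1n+\frac1{H\min(t,n-t)},\qquad
\omega^{(r+1)}(t)\lesssim\frac{\omega'(t)}{\min(t,n-t)^r}.
\label{omegabounds}
\end{equation}
Solving (\ref{defomega}) for $t$, we find
\begin{equation}
\omega^{-1}(x)=\frac{n}{\pi H}\log\frac{1+e^{Hx}}{1+e^{H(x-\pi)}}.
\label{inverse}
\end{equation}
The derivative of (\ref{inverse}) is $\frac n\pi[q(x)-q(x-\pi)]$, where $q(x)=1/(1+e^{-Hx})$. Its translates by $\pi\mathbb Z$ telescope to the constant $n/\pi$. Therefore
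\begin{equation}
\int_0^ne^{i\tau\omega(t)}dt=\frac n\pi\int_0^\pi e^{i\tau x}dx=0\qquad(\tau\text{ even},\ \tau\ne0).
\label{equi}
\end{equation}

Formula (\ref{inverse}) also gives $e^{-H\eta}\asymp HQ/n$. Using the symmetry of $\omega$, we obtain
\begin{equation}
\eta\asymp\frac{\log L}{H},\qquad n-k_0\asymp\frac{n\log L}{H}.
\label{eta}
\end{equation}
Hence $\omega'(k_0)\asymp1/n$ and $\omega(k_0)=\pi-\eta+O(1/n)$. It follows that $\chi(\omega(k_0))=1$ and $E_0=O(1)$.

The function $f_E$ is supported in the interval
\[
S=\{t:-1/H\le\omega(t)\le\pi+1/H\}.
\]
By (\ref{inverse}), $\min(t,n-t)\gtrsim n/H$ on $S$ and on its $D$-neighborhood. There, $\omega^{(r+1)}\lesssim n^{-1}(H/n)^r$. If $E$ has degree at most $d$, where $H\le d\le D$, the chain rule gives
\begin{equation}
f_E^{(r)}\lesssim\|E\|\,n^{-1}(d/n)^r.
\label{fbounds}
\end{equation}
For admissible $E$, this implies $f_E'=o(1/n)$.

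For real $t$, put
\[
\ell(t)=Q+\max\{0,\min(t,n-t)\},\qquad W(t)=\frac1n+\frac1{H\ell(t)}.
\]
On the transition intervals of $\sigma$, we have $\sigma^{(r)}\lesssim Q^{1-r}$ for $r\ge1$. Thus (\ref{omegabounds}) and (\ref{fbounds}) show that, for admissible $E$ of degree at most $d$, the phase $\phi=\phi_E$ satisfies
\begin{gather}
\phi''\ge0\ \text{ on }\mathbb R,\qquad \phi''\asymp W\ \text{ on }[2Q,n-2Q],\label{convex}\\
\phi^{(r+2)}\lesssim W\,\min(\ell,n/d)^{-r}\ \text{ on }\mathbb R\qquad(r\ge0).\label{phibounds}
\end{gather}
Moreover,
\begin{equation}
\phi(t)=0\quad(t\le Q),\qquad \phi'(t)=\pi+2\eta\quad(t\ge n-Q).
\label{ends}
\end{equation}
In particular, $0\le\phi'\le\pi+2\eta<3\pi/2$.

Finally, let $\beta(t)=\sqrt{1-\rho^{2g(t)}}\cos\psi(t)$. Since $\rho^Q=e^{-H}$, we have
\[
b_E(k)=i\beta(k)e^{i\phi(k)}+O(e^{-H}).
\]
The function $\beta$ is smooth, is supported in $[3P,n+P]$, and satisfies
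\begin{equation}
\beta^{(r)}(t)\lesssim\bigl(P+\min(t,n+P-t)\bigr)^{-r}\qquad(0\le t\le n+P).
\label{betabounds}
\end{equation}
To see this, note that for $2P\le t\le5P$ the square root equals
\[
\sqrt{2tH^{-7}}\;\xi(2t/P-7)\;q_1\bigl(2g(t)H^{-7}\bigr),
\]
where $q_1(x)=\sqrt{(1-e^{-x})/x}$ is smooth near zero. For $t\ge4P$, apply Cauchy's estimates to $\sqrt{1-\rho^{2z}}$, which is bounded and analytic on ${\rm Re}\,z>0$. The factor $\cos\psi$ varies only on $|t-n|\le P$, where its $r$th derivative is $O(P^{-r})$.

\subsection{Large shifts}
\begin{lemma}\label{lem:decay}
Let $E$ be admissible of degree at most $d$, where $Q\le d\le D$. Then $R_{b_E}(\tau)=O(L^{-6})$ for every $\tau\ge Hd$.
\end{lemma}
\begin{IEEEproof}
Up to an error $O(Le^{-H})$, the correlation is $\sum_kG(k)e^{i\theta(k)}$, where
\[
G(t)=\beta(t)\beta(t+\tau),\qquad \theta(t)=\phi(t+\tau)-\phi(t).
\]
Fix $t$ in the support of $G$, and put
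\[
w=\theta'(t)=\int_t^{t+\tau}\phi'',\qquad u=\min(t,n+P-t-\tau),\qquad h=\min(P+u,n/d).
\]

We first show that
\begin{equation}
w\asymp\int_t^{t+\tau}W.
\label{wsize}
\end{equation}
The part of $[t,t+\tau]$ outside $[2Q,n-2Q]$ contributes $O(1/H)$ to the right side. If that part is nonempty, then $[t,t+\tau]$ contains $[2Q,3Q]$ or $[n-3Q,n-2Q]$, because $\tau\ge HQ$. The integral of $\phi''$ over either interval is $\gtrsim1/H$. So (\ref{wsize}) follows from (\ref{convex}) and (\ref{phibounds}).

On $[t,t+\tau]$ we have $\ell\ge P+u$. Hence (\ref{phibounds}), (\ref{betabounds}), and (\ref{wsize}) give
\begin{equation}
G^{(r)}(t)\lesssim h^{-r},\qquad \theta^{(r+1)}(t)\lesssim wh^{-r}.
\label{symbol}
\end{equation}
The two terms of $W$ give the lower bounds
\[
w\gtrsim\frac\tau n,\qquad w\gtrsim\frac1H\log\Bigl(1+\frac{\tau}{Q+u}\Bigr).
\]
The first yields $wn/d\gtrsim H$. Since $(P+u)/(Q+u)\ge P/Q$, the second yields
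\[
w(P+u)\gtrsim H^{-1}\min(P,\tau P/Q)=H.
\]
Thus $wh\gtrsim H$.

By Poisson summation, our sum equals $\sum_{j\in\mathbb Z}\int G(t)e^{i(\theta(t)-2\pi jt)}dt$. Since $0<w<3\pi/2$, the derivative $w_j=w-2\pi j$ of the phase satisfies $|w_j|\gtrsim(1+|j|)w$. Integrate by parts $s$ times. The new amplitude is a linear combination of terms
\[
G^{(r_0)}\,\theta^{(r_1+1)}\cdots\theta^{(r_p+1)}\,w_j^{-s-p},\qquad r_0+\dots+r_p=s.
\]
By (\ref{symbol}), each term is $O\bigl(((1+|j|)H)^{-s}\bigr)$. The support has length at most $L$, so the total is $O(LH^{-s})$. Taking $s=7000$ proves the lemma.
\end{IEEEproof}

\subsection{Small shifts}
\begin{lemma}\label{lem:start}
For even $\tau$ with $0<\tau\le D$, we have $R_a(\tau)+R_{b_{E_0}}(\tau)=O(D^2)$.
\end{lemma}
\begin{IEEEproof}
Clearly $|R_a(\tau)|\le Q$. With $\phi=\phi_{E_0}$,
\[
R_{b_{E_0}}(\tau)=\sum_{0\le k\le n}e^{i(\phi(k+\tau)-\phi(k))}+O(Q+\tau).
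\]
The function $\phi'$ is monotone and bounded, so
\[
\sum_k|\phi(k+\tau)-\phi(k)-\tau\phi'(k)|\le\tau\sum_k\bigl(\phi'(k+\tau)-\phi'(k)\bigr)\lesssim\tau^2.
\]
The total variation of $e^{i\tau\phi'}$ is $O(\tau)$. Hence the correlation is $\int_0^ne^{i\tau\phi'(t)}dt+O(D^2)$. Replacing $\phi'$ by $\omega+\eta$ changes this integral by $O(Q+\tau|E_0|)$. The integral that remains is zero by (\ref{equi}).
\end{IEEEproof}

\begin{lemma}\label{lem:response}
Let $E$ and $E+\Delta$ be admissible. For even $\tau$ with $0<\tau\le D$,
\[
R_{b_{E+\Delta}}(\tau)-R_{b_E}(\tau)=i\tau e^{i\tau\eta}\int_0^\pi e^{i\tau x}\Delta(x)\,dx+O(L^{-7/10}\|\Delta\|).
\]
\end{lemma}
\begin{IEEEproof}
Only those $k$ for which $[k,k+\tau]$ meets $S$ contribute to the difference. For them, both amplitudes equal one, and the contribution is
\begin{equation}
e^{i(\phi_E(k+\tau)-\phi_E(k))}\Bigl[\exp\Bigl(i\int_k^{k+\tau}f_\Delta\Bigr)-1\Bigr].
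\label{term}
\end{equation}
On $[k,k+\tau]$ we have $\sigma(t)=t$ and $\omega'\lesssim1/n$. By (\ref{fbounds}),
\begin{align*}
\phi_E(k+\tau)-\phi_E(k)&=\tau(\omega(k)+\eta)+O(D^2L^{1/5}/n),\\
\int_k^{k+\tau}f_\Delta&=\tau f_\Delta(k)+O(D^3\|\Delta\|/n^2).
\end{align*}
The last integral is also $O(D\|\Delta\|/n)$, and $\|\Delta\|\le2L^{1/5}$. Hence (\ref{term}) equals
\[
i\tau e^{i\tau(\omega(k)+\eta)}f_\Delta(k)+O(D^3L^{1/5}\|\Delta\|/n^2).
\]
The errors sum to $O(D^3L^{-4/5}\|\Delta\|)=O(L^{-7/10}\|\Delta\|)$.

The main term, as a function of a real variable, has derivative $O(D^2\|\Delta\|/n^2)$. Replacing its sum by an integral therefore costs $O(D^2\|\Delta\|/n)$. After the substitution $x=\omega(t)$, the integral is
\[
i\tau e^{i\tau\eta}\int_{\mathbb R}e^{i\tau x}\chi(x)\Delta(x)\,dx.
\]
Since $e^{i\tau x}\Delta(x)$ has period $\pi$ and the translates of $\chi$ sum to one, this is the stated main term.
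\end{IEEEproof}

\subsection{Analysis of Algorithm 1}
The polynomial $E_j$ has degree at most $H^{8+j}$. Define $e_j$ as in the algorithm for $0\le j\le8$, and let $\varepsilon_j$ be the maximum of $|e_j(\tau)|$ over even $\tau>0$. If $E_j$ is admissible, Lemma \ref{lem:decay} gives
\begin{equation}
e_j(\tau)=O(L^{-6})\qquad(\tau\ge H^{9+j}),
\label{tail}
\end{equation}
because $R_a(\tau)=v_\tau=0$ in this range. We prove by induction that $E_j$ is admissible and
\begin{equation}
\varepsilon_j\le L^{1/10-2j/3}\qquad(0\le j\le8).
\label{induction}
\end{equation}
For $j=0$, this follows from Lemma \ref{lem:start} and (\ref{tail}).

Suppose that it holds up to some $j\le7$, and let $\Delta=E_{j+1}-E_j$. Then $\|\Delta\|\lesssim\varepsilon_j\log L$. Summing these bounds over the steps so far gives $\|E_{j+1}\|\lesssim L^{1/10}\log L$, so $E_{j+1}$ is admissible.

The exponentials of even frequency are orthogonal on $[0,\pi]$. Hence the main term in Lemma \ref{lem:response} equals $-e_j(\tau)$ for $0<\tau<H^{9+j}$, and it is zero for $H^{9+j}\le\tau\le D$. Use (\ref{tail}) for $e_j$ in the latter range, and use (\ref{tail}) for $e_{j+1}$ when $\tau>D$. We obtain
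\[
\varepsilon_{j+1}\lesssim L^{-7/10}\varepsilon_j\log L+L^{-6}.
\]
This proves (\ref{induction}) for $j+1$. In particular, $\varepsilon_8\le L^{-5}$.

Each step of the algorithm is continuous in $v$. No step changes the value $E_j(\omega(k_0))=E_0$. Since $\chi(\omega(k_0))=1$, we get
\[
\phi_E'(k_0)=\omega(k_0)+\eta+\omega'(k_0)E_0=\pi.
\]
Theorem \ref{thm:approx} is proved.

\section{Proof of Theorem \ref{thm:quad}}
For $v\in\mathbb V$, let $E$ be the output of Algorithm 1, and write $\phi=\phi_E$ and $b=b_E$. Let $\mathbb J$ be the set of even elements of $\mathbb I$. Then $\mathbb I$ is the disjoint union of the pairs $\{\tau,\tau+1\}$ with $\tau\in\mathbb J$.

\subsection{The linearized equations}
For $\alpha\in\mathbb R^{\mathbb I}$, put $F(k)=i\alpha_kb(k)=-\alpha_ke^{i\phi(k)}$ on $\mathbb I$. Set $F(k)=\alpha_k=0$ elsewhere, and define
\[
y_\alpha(\tau)=\sum_{j\ge0}a(j)F(\tau+j).
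\]
The support of $a$ lies to the left of $\mathbb I$. Expanding (\ref{rotate}), we therefore obtain, for $\tau>0$ and $\|\alpha\|_\infty\le1$,
\begin{equation}
R_{a^\alpha}(\tau)+R_{b^\alpha}(\tau)=R_a(\tau)+R_b(\tau)+y_\alpha(\tau)+O(L\|\alpha\|_\infty^2).
\label{expand}
\end{equation}
Let $T_v:\mathbb R^{\mathbb I}\to\mathbb C^{\mathbb J}$ be the real-linear map that sends $\alpha$ to the restriction of $y_\alpha$ to $\mathbb J$.

\begin{lemma}\label{lem:inverse}
The map $T_v$ is invertible, and $\|\alpha\|_\infty\lesssim L\|T_v\alpha\|_\infty$ for all $\alpha$.
\end{lemma}
\begin{IEEEproof}
Let $\theta_k=\phi(k+1)-\phi(k)$. We first show that, for $k\in\mathbb I$,
\begin{equation}
|\sin\theta_k|\gtrsim1/n,\qquad
\sin\bigl(\phi(k+j)-\phi(k)\bigr)\lesssim j^2|\sin\theta_k|\quad(2\le j\le5P).
\label{sines}
\end{equation}
By (\ref{convex}), the numbers $\theta_k$ are nondecreasing in $k$, and $\theta_k\ge\phi'(4Q)\gtrsim1/H$. Also $\theta_k<3\pi/2$. Thus $|\sin\theta_k|\asymp\min(\theta_k,|\theta_k-\pi|)$.

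By (\ref{eta}), we have $\phi''\asymp1/n$ on $|t-k_0|\le2n/H$. Since $\phi'(k_0)=\pi$ and $k_0$ is an integer, it follows that $|\theta_k-\pi|\gtrsim1/n$ for every integer $k$. This gives the first bound in (\ref{sines}).

If $|k-k_0|\le n/H$, then $\phi''\lesssim1/n$ on $[k,k+5P]$. Otherwise $|\sin\theta_k|\gtrsim1/H$, while $\phi''\lesssim1/(HQ)$ everywhere. In both cases $\phi''\lesssim|\sin\theta_k|$ on $[k,k+5P]$. Hence
\[
\phi(k+j)-\phi(k)=j\theta_k+O(j^2|\sin\theta_k|),
\]
which gives the second bound.

We now use the geometric tail of $a$. Let $p_j=a(j)-\rho^2a(j-2)$. From (\ref{defa}) and $g'=O(1)$, we have
\[
p_0=p_1=1,\qquad p_j=O(H^{-7})\quad(2\le j\le5P),\qquad |p_Q|,|p_{Q+1}|\le e^{-H},
\]
and all other $p_j$ vanish. For $\tau\in\mathbb J$,
\begin{equation}
-e^{-i\phi(\tau)}\bigl(y_\alpha(\tau)-\rho^2y_\alpha(\tau+2)\bigr)
=\alpha_\tau+\alpha_{\tau+1}e^{i\theta_\tau}+\sum_{j\ge2}p_j\alpha_{\tau+j}e^{i(\phi(\tau+j)-\phi(\tau))}.
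\label{filtered}
\end{equation}
The left side has modulus at most $2\|T_v\alpha\|_\infty$, because $y_\alpha$ vanishes beyond $k_1$.

Take imaginary parts in (\ref{filtered}) and divide by $\sin\theta_\tau$. By (\ref{sines}),
\[
|\alpha_{\tau+1}|\lesssim n\|T_v\alpha\|_\infty+\bigl(P^3H^{-7}+ne^{-H}\bigr)\|\alpha\|_\infty
\lesssim L\|T_v\alpha\|_\infty+H^{-1}\|\alpha\|_\infty.
\]
Taking real parts gives the same bound for $|\alpha_\tau|$. We take the maximum over $\tau$ and absorb the last term into the left side. This proves the inequality, so $T_v$ is injective. Its domain and codomain have the same real dimension, so it is invertible.
\end{IEEEproof}

\subsection{The fixed point}
Consider the compact convex set
\[
\mathbb B=\{(v,\alpha):v\in\mathbb V,\ \|\alpha\|_\infty\le L^{-3}\}.
\]
For $(v,\alpha)\in\mathbb B$, let $e(\tau)=R_{a^\alpha}(\tau)+R_{b^\alpha}(\tau)$. By Theorem \ref{thm:approx} and (\ref{expand}),
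\begin{equation}
e(\tau)=v_\tau+y_\alpha(\tau)+O(L^{-5})\qquad(\tau>0\text{ even}).
\label{total}
\end{equation}
Define a map $(v,\alpha)\mapsto(v^+,\alpha^+)$ by
\[
v^+_\tau=v_\tau-e(\tau)\quad(0<\tau<4Q,\ \tau\text{ even}),\qquad
\alpha^+=\alpha-T_v^{-1}\bigl(e|_{\mathbb J}\bigr).
\]
This map is continuous, by Theorem \ref{thm:approx} and Lemma \ref{lem:inverse}.

Since $|y_\alpha(\tau)|\le QL^{-3}$, equation (\ref{total}) gives $\|v^+\|_\infty\le1$. On $\mathbb J$ we have $v_\tau=0$, so $e|_{\mathbb J}=T_v\alpha+O(L^{-5})$. Lemma \ref{lem:inverse} then gives $\|\alpha^+\|_\infty=O(L^{-4})$. Thus the map sends $\mathbb B$ into itself, and Brouwer's theorem provides a fixed point. At that point, $e(\tau)=0$ for every even $\tau$ with $0<\tau\le k_1$.

The larger shifts vanish because of the supports. The sequence $a^\alpha$ is supported in $[0,k_1]$. The support of $b^\alpha$ has diameter less than $n-2P$, and $n-2P<k_1$. Hence $e(\tau)=0$ for $\tau>k_1$, and (S1) holds.

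\subsection{Unimodularity}
Take $\kappa=ie^{2i\phi(n)}$, and form the sequences (\ref{quad}) from $(a^\alpha,b^\alpha)$. There are three ranges of $k$.

For $0\le k\le n-P$, both reflected sequences vanish. We have $|a^\alpha(k)|^2+|b^\alpha(k)|^2=1$, and $a^\alpha(k)\overline{b^\alpha(k)}$ is purely imaginary. For $k<Q$, this follows from (\ref{defb}) and (\ref{ends}). On $\mathbb I$, it follows from (\ref{rotate}). For the other $k$ in this range, $a^\alpha(k)=0$ and $|b^\alpha(k)|=1$. Thus $|a^\alpha(k)\pm b^\alpha(k)|=1$.

For $n+P\le k<L$, only the reflected sequences can be nonzero, and the previous case applies at $L-1-k$.

For $|k-n|<P$, the sequence $a^\alpha$ and its reflection vanish, and $b^\alpha$ and its reflection agree with $b$ and $\tilde b$. Let $u_k=e^{i\phi(n)+i(\pi+2\eta)(k-n)}$. By (\ref{ends}) and $\psi(2n-k)=\pi/2-\psi(k)$,
\[
b(k)=iu_k\cos\psi(k),\qquad \tilde b(k)=(-1)^ku_k\sin\psi(k).
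\]
Hence $|\epsilon b(k)+\epsilon'\tilde b(k)|=1$.

So (S2) holds, and $(a^\alpha,b^\alpha)$ is a seed. Theorem \ref{thm:seed} completes the proof.

\end{document}
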